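\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stable determination of an elastic inclusion:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homogeneous isotropic elastic body contains an unknown inclusion with
different constant Lam\'e moduli. Alessandrini, Di Cristo, Morassi and
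Rosset proved that the inclusion depends on the Dirichlet-to-Neumann map
with a logarithmic modulus of continuity. We give a short, self-contained
proof of their theorem, which requires only Lipschitz regularity of the
boundaries. The tools are an energy inequality, two explicit singular
solutions of the constant coefficient Lam\'e system, and Hadamard's
three-circles theorem applied along a single curve.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be an elastic body and let $D\subset\Omega$ be an
inclusion. Both are homogeneous and isotropic, with elasticity tensors $\E$
and $\E^I$ and Lam\'e moduli $(\lambda,\mu)\neq(\lambda^I,\mu^I)$. A
boundary displacement $g$ produces the field $u$ which solves
\begin{equation}\label{eq:direct}
 \begin{cases}
  \divrg\big((\E+(\E^I-\E)\chi_D)\nabla u\big)=0 & \text{in }\Omega,\\
  u=g & \text{on }\partial\Omega,
 \end{cases}
\end{equation}
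and the Dirichlet-to-Neumann map $\Lambda_D$ sends $g$ to the boundary
traction of $u$. The question is how stably $\Lambda_D$ determines $D$.

For a conductor, uniqueness is due to Isakov \cite{Is88} and logarithmic
stability to Alessandrini and Di Cristo \cite{AD05}. Di Cristo and Rondi
\cite{DR03} showed that the logarithmic character cannot be improved in
that setting. For elastic inclusions, uniqueness and reconstruction were
treated by Ikehata, Nakamura and Tanuma \cite{INT99} and by Ikehata
\cite{Ik02}.

Logarithmic stability for elastic inclusions of class $C^{1,\alpha}$, with
no order relation between $\E$ and $\E^I$, is the main theorem of
Alessandrini, Di Cristo, Morassi and Rosset \cite{ADMR}. Their proof
constructs the fundamental matrix of the discontinuous system by means of
the estimates of Li and Nirenberg \cite{LN03}. It compares this matrix with
Rongved's solution for two bonded half-spaces \cite{Ro55}, propagates
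smallness separately in its two variables, and relies on a study of the set
$\R^3\setminus\overline{D_1\cup D_2}$ for two competing inclusions.
Morassi and Rosset \cite{MR16} extended the theorem to variable moduli and
simplified some technical points. Polyhedral inclusions are considered in
\cite{Asp25}. The recent time-harmonic result \cite{FMRS} again uses the
fundamental matrix and the metric lemmas of \cite{ADMR}.

Here we prove the theorem of \cite{ADMR} without any of these ingredients.
The argument has four steps.

i) To an inclusion $D$ we attach a scalar indicator function $I_D(y)$. It
measures the energy with which $D$ reacts to an explicit singular solution
with pole at $y$. Only the Lax--Milgram lemma is needed to define it.

ii) An energy inequality shows that $|I_D(y)|$ is comparable to a negative
power of $\dist(y,D)$ near $D$. The singular solution is a centre of
dilatation if the shear modulus has an appreciable jump, and a point force
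otherwise.

iii) We allow the pole to be complex. Then $f=I_{D_1}-I_{D_2}$ is
holomorphic, it is small far from $\Omega$, and Hadamard's theorem
propagates this smallness.

iv) Given $x\in\overline{D_1}\setminus\overline{D_2}$, we approach $x$ along
a curve which stays well away from $D_2$. We stop as soon as the distance
to $D_1$ falls to a small fixed fraction of the current scale. Up to that
moment the curve is well away from both inclusions, so iii) applies. At
that moment $I_{D_1}$ dominates $I_{D_2}$ by ii), so $f$ is large.

Steps i) and ii) are a quantitative form of known ideas. The indicator
function is that of Ikehata's probe method, see \cite[(2.5)]{Ik02}, and it
is close to the one which Potthast \cite{Po00} used for stability in
obstacle scattering. The energy inequality goes back to
\cite{KSS97,Ik98}; for elasticity see also \cite{AMR02,EH21}. The use of
more than one singular solution to handle moduli that are not ordered is
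the idea of Ikehata's multiprobe method \cite[Theorem D and Section
5]{Ik02}, a reconstruction procedure for Lipschitz inclusions.
Divergence-free fields are also used to isolate the shear modulus in
\cite{GHP26}. The overall plan of comparing propagated smallness with a
blow-up rate is that of \cite{AD05,ADMR}.

What this paper adds is the combination of these ideas with Steps iii) and
iv). Step iii) replaces the three-spheres inequality for the Lam\'e system
and the double propagation. In Step iv) the curve is one of the kind
introduced by John \cite{Jo61}. The proof of \cite[Lemma 4.2]{ADMR}, which
adapts ideas from \cite{AS13}, stops a path at a fixed distance from $D_1$
when the two inclusions are far apart. Our stopping rule is a scale
invariant version of that device. It covers all cases at once, and it
removes the need for a modified distance and for any information on how
$\partial D_1$ and $\partial D_2$ meet.

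Section \ref{sec:not} fixes the notation and the a-priori assumptions, and
Section \ref{sec:result} states the result. Section \ref{sec:metric} lists
three facts on Lipschitz sets, and Section \ref{sec:ind} introduces the
indicator function. In Section \ref{sec:main} the theorem is deduced from
an upper and a lower bound, which are proved in Sections \ref{sec:upper}
and \ref{sec:lower}. The metric lemmas are proved in Section
\ref{sec:metricproofs}.

\section{Notation and a-priori information}\label{sec:not}

\subsection{Notation and definitions}

We write $x=(x',x_3)\in\R^2\times\R$. The open ball of $\R^3$ with centre
$x$ and radius $t$ is $B_t(x)$, and $B_t=B_t(0)$. For $y\in\R^3$ we denote
by
\[
 \B(y,t)=\{\zeta\in\C^3 : |\zeta-y|\le t\}
\]
the closed \emph{complex} ball. The Hausdorff distance is $d_H$. The
products $z\cdot w=\sum z_iw_i$ and $A\cdot B=\sum A_{ij}B_{ij}$ are
bilinear also for complex vectors and matrices, while $|\cdot|$ is always
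the Euclidean (Hermitian) norm. For a $3\times3$ matrix $A$ we set
\[
 \widehat A=\tfrac12(A+A^T),\qquad A^0=\widehat A-\tfrac13(\tr A)\,Id .
\]

\begin{definition}\label{def:lip}
An open set $G\subset\R^3$ is of \emph{Lipschitz class with constants
$\rho_0$, $M_0$} if each $P\in\partial G$ is the origin of a Cartesian
frame in which
\[
 G\cap B_{\rho_0}=\{x\in B_{\rho_0} : x_3>\varphi(x')\},
\]
where $\varphi$ is defined for $|x'|<\rho_0$, vanishes at $0$, and has
Lipschitz constant at most $M_0$.
\end{definition}

A domain of class $C^{1,\alpha}$ with constants $\rho_0$, $M_0$, in the
sense of \cite[Definition 2.1]{ADMR}, satisfies this definition with the
same constants. As in \cite{ADMR}, norms are made dimensionally homogeneous
by powers of $\rho_0$; for example
$\|u\|^2_{H^1(\Omega)}=\int_\Omega|u|^2+\rho_0^2\int_\Omega|\nabla u|^2$.

\subsection{A-priori information}\label{sec:apriori}

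i) \emph{Domain.} $\Omega$ is a bounded connected open set of Lipschitz
class with constants $\rho_0$, $M_0$, and $|\Omega|\le M_1\rho_0^3$.

ii) \emph{Inclusion.} An inclusion is a nonempty open set $D\subset\Omega$
of Lipschitz class with constants $\rho_0$, $M_0$, such that
$\R^3\setminus\overline D$ is connected. It may touch $\partial\Omega$.

iii) \emph{Material.} We have $\E A=\lambda(\tr A)Id+2\mu\widehat A$, and
$\E^I$ is defined in the same way by $\lambda^I$, $\mu^I$. The moduli are
constant, both pairs satisfy
\begin{equation}\label{eq:moduli}
 0<\alpha_0\le\mu\le\overline\mu,\qquad
 2\mu+3\lambda\ge\gamma_0>0,\qquad \lambda\le\overline\lambda,
\end{equation}
and
\begin{equation}\label{eq:jump}
 (\lambda^I-\lambda)^2+(\mu^I-\mu)^2\ge\eta_0^2,\qquad \eta_0>0 .
\end{equation}

The \emph{a-priori data} are $M_0$, $M_1$, $\alpha_0$, $\gamma_0$,
$\overline\mu$, $\overline\lambda$, $\eta_0$. Unless otherwise stated, the
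letters $c$, $C$, with or without indices, denote positive constants which
depend only on them.

Let $\kappa=\lambda+\frac23\mu$ and $\kappa^I=\lambda^I+\frac23\mu^I$ be the
bulk moduli. By \eqref{eq:moduli}, the numbers $\mu$, $\mu^I$, $\kappa$,
$\kappa^I$ lie in an interval $[c,C]$. Moreover
\begin{equation}\label{eq:split}
 \E A\cdot B=2\mu\,A^0\cdot B^0+\kappa\,\tr A\,\tr B,
\end{equation}
and likewise for $\E^I$. We denote the jumps by
\[
 \J=\E^I-\E,\qquad a=\mu^I-\mu,\qquad b=\kappa^I-\kappa,
\]
and we write $\E_D=\E+\chi_D\J$.

\section{Formulation of the inverse problem and stability result}
\label{sec:result}

For $g\in H^{1/2}(\partial\Omega)$ let $u\in H^1(\Omega)$ be the weak
solution of \eqref{eq:direct}. The map
$\Lambda_D:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is given by
\begin{equation}\label{eq:DN}
 \langle\Lambda_Dg,\phi\rangle=\int_\Omega\E_D\nabla u\cdot\nabla\phi,
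 \qquad \phi\in H^1(\Omega).
\end{equation}

\begin{theo}\label{theo:main}
Let $\Omega$, $\E$, $\E^I$ and two inclusions $D_1$, $D_2$ be as in Section
\ref{sec:apriori}. If $0<\epsilon<1$ and
\begin{equation}\label{eq:eps}
 \|\Lambda_{D_1}-\Lambda_{D_2}\|_{\mathcal L(H^{1/2}(\partial\Omega),
 H^{-1/2}(\partial\Omega))}\le\frac{\epsilon}{\rho_0},
\end{equation}
then
\[
 d_H(\partial D_1,\partial D_2)\le\rho_0\,\omega(\epsilon),\qquad
 \omega(t)=C\big(\log(1+1/t)\big)^{-\eta},
\]
where $C>0$ and $\eta\in(0,1]$ depend only on the a-priori data.
\end{theo}

With $\omega(0)=0$, the function $\omega$ is increasing on $[0,+\infty)$,
and $\omega(t)\le C|\log t|^{-\eta}$ for $0<t<1$. Theorem \ref{theo:main}
therefore contains \cite[Theorem 3.1]{ADMR}.

\begin{rem}
The $C^{1,\alpha}$ regularity assumed in \cite{ADMR} is not needed, nor is
the connectedness of $D_i$ or of $\R^3\setminus\overline\Omega$. On the
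other hand, we make essential use of the constancy of $\E$, so the proof
does not cover the variable moduli of \cite{MR16}. We do not discuss local
data.
\end{rem}

The statement is invariant under dilations, and \emph{from now on
$\rho_0=1$}. Apart from the Lax--Milgram lemma, we use three classical
facts.
\begin{itemize}
\item Korn's inequality:
$\int_\Omega|\nabla w|^2\le2\int_\Omega|\widehat{\nabla w}|^2$ for
$w\in H^1_0(\Omega)$.
\item The trace inequality:
$\|v\|_{H^{1/2}(\partial\Omega)}\le C\|v\|_{H^1(\Omega)}$.
\item Hadamard's three-circles theorem: if $F$ is holomorphic near the disc
$\{t\in\C:|t|\le4\varrho\}$, then
$\max_{|t|\le2\varrho}|F|^2\le
\max_{|t|\le\varrho}|F|\cdot\max_{|t|\le4\varrho}|F|$.
\end{itemize}

\section{Metric lemmas}\label{sec:metric}

Put $L=1+M_0$ and $r=\frac18$. The first lemma is the usual cone property.

\begin{lem}\label{lem:cone}
Let $G$ be of Lipschitz class with constants $1$, $M_0$.

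{\rm(a)} If $P\in\partial G$ and $0<t\le\frac12$, then $G\cap B_{2t}(P)$
contains a ball of radius $t/L$.

{\rm(b)} For each $p\notin G$ there is a unit vector $e(p)$ such that
\[
 \dist(x+te(p),G)\ge t/L\quad\text{whenever }x\notin G,\ |x-p|\le2r,\
 0\le t\le r .
\]
\end{lem}

By (a), $|\Omega\cap B_1(x)|\ge c$ for every $x\in\Omega$. Place the origin
in $\Omega$. If $\Omega\not\subset B_{2k}$, then by connectedness $\Omega$
contains points of norm $0,2,\dots,2k$. The unit balls about them are
disjoint, so $(k+1)c\le M_1$. Hence $\Omega\subset B_R$, where $R\ge1$
depends only on $M_0$, $M_1$.

\begin{lem}\label{lem:haus}
Any two inclusions satisfy
$d_H(\partial D_1,\partial D_2)\le C\,d_H(\overline{D_1},\overline{D_2})$.
\end{lem}

The last lemma involves one inclusion only.

\begin{lem}\label{lem:curve}
There are constants $c_0\in(0,1)$ and $T_0\ge1$, depending only on $M_0$,
$M_1$, with the following property. Let $D$ be an inclusion, let
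$x\in\overline\Omega$, and suppose $d=\dist(x,D)>0$. Then there is a
$1$-Lipschitz curve $\gamma:[d,T]\to\R^3$, with $T\le T_0$, such that
\[
 \gamma(d)=x,\qquad \dist(\gamma(T),\Omega)\ge1,\qquad
 \dist(\gamma(s),D)\ge c_0s\quad\text{for all }s\in[d,T].
\]
\end{lem}

The proofs are in Section \ref{sec:metricproofs}.

\section{Singular solutions and the indicator function}\label{sec:ind}

Let $D$ be an inclusion and let $A\in L^2(D)$ be a real matrix field. By
\eqref{eq:split}, Korn's inequality and the Lax--Milgram lemma, there is a
unique $w_A\in H^1_0(\Omega)$ such that
\begin{equation}\label{eq:w}
 \int_\Omega\E_D\nabla w_A\cdot\nabla\phi=-\int_D\J A\cdot\nabla\phi
 \qquad\text{for all }\phi\in H^1_0(\Omega),
\end{equation}
and $\|\nabla w_A\|_{L^2(\Omega)}\le C\|A\|_{L^2(D)}$. We extend
$A\mapsto w_A$ and $\Lambda_D$ to complex fields by $\C$-linearity, and we
define
\begin{equation}\label{eq:Q}
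 Q_D(A)=\int_D\J(A+\nabla w_A)\cdot A .
\end{equation}
Thus $Q_D$ is the quadratic form of a bounded $\C$-bilinear form on
$L^2(D)$, and
\begin{equation}\label{eq:Qbound}
 |Q_D(A)|\le C\|A\|_{L^2(D)}^2 .
\end{equation}

\begin{lem}\label{lem:energy}
{\rm(a)} If $v\in H^1(\Omega)$, possibly complex valued, satisfies
$\divrg(\E\nabla v)=0$ in $\Omega$, then
\[
 Q_D(\nabla v)=\langle\Lambda_Dv,v\rangle-\int_\Omega\E\nabla v\cdot\nabla v .
\]

{\rm(b)} If $A$ is real, $X=\int_D|A^0|^2$ and $Y=\int_D(\tr A)^2$, then
\begin{equation}\label{eq:energy}
 2a\frac{\mu}{\mu^I}X+b\frac{\kappa}{\kappa^I}Y\ \le\ Q_D(A)\ \le\ 2aX+bY .
\end{equation}
\end{lem}

\begin{proof}
(a) Let $w=w_{\nabla v}$. By \eqref{eq:w}, $u=v+w$ solves
\eqref{eq:direct} with datum $v|_{\partial\Omega}$. Taking $\phi=v$ in
\eqref{eq:DN} gives
\[
 \langle\Lambda_Dv,v\rangle=\int_\Omega\E\nabla v\cdot\nabla v
 +\int_\Omega\E\nabla w\cdot\nabla v+Q_D(\nabla v).
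\]
The second integral vanishes, because $w\in H^1_0(\Omega)$ and $v$ is a
solution.

(b) Let $W=\nabla w_A$ and $S=\int_\Omega\E_DW\cdot W\ge0$. Taking
$\phi=w_A$ in \eqref{eq:w} gives $S=-\int_D\J A\cdot W$. Hence
$Q_D(A)=2aX+bY-S$, and the upper bound follows. Next, write $S=2S-S$ and
discard the energy outside $D$. By \eqref{eq:split} and completion of
squares,
\begin{align*}
 S&\le\int_D\big(-2\J A\cdot W-\E^IW\cdot W\big)\\
 &=\int_D 2\big(-2aA^0\cdot W^0-\mu^I|W^0|^2\big)
   +\big(-2b\tr A\tr W-\kappa^I(\tr W)^2\big)\\
 &\le\frac{2a^2}{\mu^I}X+\frac{b^2}{\kappa^I}Y .
\end{align*}
Since $a-a^2/\mu^I=a\mu/\mu^I$ and $b-b^2/\kappa^I=b\kappa/\kappa^I$, this
is the lower bound.
\end{proof}

We apply $Q_D$ to Kelvin's point force solution and to the centre of
dilatation,
\[
 v_1(x)=2(\lambda+2\mu)\frac{e_1}{|x|}-(\lambda+\mu)\nabla\frac{x_1}{|x|},
 \qquad v_2(x)=-\nabla\frac1{|x|}.
\]
The field $v_m$ is homogeneous of degree $-m$. From
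$\Delta(x_1/|x|)=-2x_1/|x|^3$ and $\Delta(1/|x|)=0$ we find
\begin{equation}\label{eq:v}
 \divrg v_1=-2\mu\frac{x_1}{|x|^3},\qquad \divrg v_2=0,\qquad
 |(\nabla v_2)^0|^2=\frac6{|x|^6},
\end{equation}
together with $\Delta v_1=2(\lambda+\mu)\nabla(x_1/|x|^3)$ and
$\Delta v_2=0$. So both fields satisfy
$\divrg(\E\nabla v)=\mu\Delta v+(\lambda+\mu)\nabla\divrg v=0$ for $x\neq0$.

On the set $\{z\in\C^3:|\im z|<|\re z|\}$ we have $\re(z\cdot z)>0$.
Replacing $|x|$ by the principal square root of $z\cdot z$ extends $v_m$
holomorphically to this set. The rules of differentiation are unchanged, so
the extension still solves the Lam\'e system. If $x\in\R^3\setminus\{0\}$
and $z\in\B(x,|x|/4)$, then
$\re(z\cdot z)\ge(\frac9{16}-\frac1{16})|x|^2$ and $|z|\le2|x|$. Therefore
\begin{equation}\label{eq:vbound}
 |v_m(z)|\le C|x|^{-m},\qquad |\nabla v_m(z)|\le C|x|^{-m-1}
 \qquad\text{for }z\in\B(x,|x|/4).
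\end{equation}

Given $m\in\{1,2\}$, we define the \emph{indicator function}
\[
 I_D(\zeta)=Q_D\big(\nabla v_m(\cdot-\zeta)\big)\quad\text{on}\quad
 \mathcal O_D=\{\zeta\in\C^3:|\im\zeta|<\dist(\re\zeta,D)\}.
\]
The map $\zeta\mapsto\nabla v_m(\cdot-\zeta)$ is holomorphic from the open
set $\mathcal O_D$ into $L^2(D)$, and $Q_D$ comes from a bounded bilinear
form. Hence $I_D$ is holomorphic in $\mathcal O_D$. For two inclusions we
put
\[
 f=I_{D_1}-I_{D_2}\qquad\text{on }\mathcal O_{D_1}\cap\mathcal O_{D_2}.
\]

\begin{lem}\label{lem:I}
Let $m\in\{1,2\}$ and $y\in\R^3$.

{\rm(a)} If $h=\dist(y,D)>0$, then $\B(y,h/4)\subset\mathcal O_D$ and
$|I_D|\le C_1h^{1-2m}$ on $\B(y,h/4)$.

{\rm(b)} If \eqref{eq:eps} holds and $\dist(y,\Omega)\ge1$, then
$|f|\le C\epsilon$ on $\B(y,1/4)$.
\end{lem}

\begin{proof}
(a) For $\zeta\in\B(y,h/4)$ we have
$|\im\zeta|\le h/4<3h/4\le\dist(\re\zeta,D)$. By \eqref{eq:Qbound} and
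\eqref{eq:vbound},
\[
 |I_D(\zeta)|\le C\int_{|x-y|\ge h}|x-y|^{-2m-2}\,dx\le C_1h^{1-2m}.
\]

(b) For $\zeta\in\B(y,1/4)$, the field $v=v_m(\cdot-\zeta)$ solves the
Lam\'e system in $\Omega$, and $\|v\|_{H^1(\Omega)}\le C$ by
\eqref{eq:vbound}. Lemma \ref{lem:energy}(a) gives
$f(\zeta)=\langle(\Lambda_{D_1}-\Lambda_{D_2})v,v\rangle$. Now apply
\eqref{eq:eps} and the trace inequality to the real and imaginary parts of
$v$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The proof rests on the following two estimates.

\begin{theo}[Upper bound]\label{theo:upper}
Assume \eqref{eq:eps}, and let $m\in\{1,2\}$, $0<\theta\le1/T_0$ and
$0<s_*\le T\le T_0$. Let $\gamma:[s_*,T]\to\R^3$ be a $1$-Lipschitz curve
such that
\[
 \dist(\gamma(T),\Omega)\ge1,\qquad
 \dist(\gamma(s),D_1\cup D_2)\ge\theta s\quad\text{for all }s\in[s_*,T].
\]
Then
\[
 |f(\gamma(s_*))|\le K\,s_*^{1-2m}\,\epsilon^{\frac12(s_*/T_0)^\beta},
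\]
where $K\ge1$ and $\beta\ge1$ depend only on $\theta$ and on the a-priori
data.
\end{theo}

\begin{theo}[Lower bound]\label{theo:lower}
One can choose $m\in\{1,2\}$ so that, for every inclusion $D$ and every
$y\in\R^3$ with $0<h=\dist(y,D)\le\frac12$,
\[
 |I_D(y)|\ge c_1h^{1-2m}.
\]
The choice of $m$ may depend on the two materials, but $c_1$ depends only
on the a-priori data.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $m$ from Theorem \ref{theo:lower}. Fix $\theta>0$, depending only on
the a-priori data, so small that
\begin{equation}\label{eq:theta}
 \theta\le c_0,\qquad \theta T_0\le\tfrac12,\qquad
 c_1\theta^{-1}\ge1+C_1c_0^{-3}.
\end{equation}
Let $x\in\overline{D_1}$ with $d=\dist(x,D_2)>0$, and let
$\gamma:[d,T]\to\R^3$ be the curve which Lemma \ref{lem:curve} provides for
$D=D_2$. Define
\[
 s_*=\max\{s\in[d,T]:\dist(\gamma(s),D_1)\le\theta s\},\qquad y=\gamma(s_*).
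\]
The set in braces is closed and contains $d$. It does not contain $T$,
because $\dist(\gamma(T),D_1)\ge1>\theta T$. By continuity,
\[
 \dist(y,D_1)=\theta s_*\le\tfrac12,\qquad
 \dist(\gamma(s),D_1)\ge\theta s\quad\text{for }s\in[s_*,T].
\]
Also $\dist(\gamma(s),D_2)\ge c_0s\ge\theta s$ along the whole curve, so
Theorem \ref{theo:upper} applies on $[s_*,T]$. On the other hand, Theorem
\ref{theo:lower}, Lemma \ref{lem:I}(a) and \eqref{eq:theta} give
\[
 |f(y)|\ge|I_{D_1}(y)|-|I_{D_2}(y)|
 \ge c_1(\theta s_*)^{1-2m}-C_1(c_0s_*)^{1-2m}\ge s_*^{1-2m}.
\]
Comparing the two bounds, we get
$1\le K\epsilon^{\frac12(s_*/T_0)^\beta}$, that is,
\[
 (s_*/T_0)^\beta\,|\log\epsilon|\le2\log K .
\]
Since $d\le s_*\le T_0$ and $\log(1+1/\epsilon)\le|\log\epsilon|+\log2$, it
follows that
\[
 d\le C\big(\log(1+1/\epsilon)\big)^{-\eta},\qquad \eta=1/\beta\in(0,1].
\]
The point $x\in\overline{D_1}\setminus\overline{D_2}$ was arbitrary, and
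the roles of $D_1$ and $D_2$ can be exchanged. So the same bound holds for
$d_H(\overline{D_1},\overline{D_2})$, and Lemma \ref{lem:haus} concludes
the proof.
\end{proof}

\section{Proof of Theorem \ref{theo:upper}}\label{sec:upper}

Let $\varrho(s)=\theta s/16$; note that $\varrho(T)\le\frac14$. By Lemma
\ref{lem:I}, $f$ is holomorphic near each ball
$\B(\gamma(s),4\varrho(s))$, and there is $K\ge1$, depending only on
$\theta$ and on the a-priori data, such that
\[
 |f|\le Ks^{1-2m}\ \text{ on }\B(\gamma(s),4\varrho(s)),\qquad
 |f|\le KT^{1-2m}\epsilon\ \text{ on }\B(\gamma(T),\varrho(T)).
\]
Set
\[
 \Phi(s)=K^{-1}s^{2m-1}\max_{\B(\gamma(s),\varrho(s))}|f|,
\]
so that $\Phi(T)\le\epsilon$. Hadamard's theorem, applied to
$t\mapsto f(\gamma(s)+t\xi)$ for every unit vector $\xi\in\C^3$, gives
\[
 |f|\le Ks^{1-2m}\,\Phi(s)^{1/2}\qquad\text{on }\B(\gamma(s),2\varrho(s)).
\]
Let $q=1-\theta/16$, and let $s,s'\in[s_*,T]$ satisfy $qs\le s'\le s$. Then
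$|\gamma(s')-\gamma(s)|\le\varrho(s)$, so
$\B(\gamma(s'),\varrho(s'))\subset\B(\gamma(s),2\varrho(s))$. Hence
\[
 \Phi(s')\le\Phi(s)^{1/2}.
\]
The sequence $s_k=\max\{q^kT,s_*\}$ goes from $T$ to $s_*$ in
$n\le1+\log(T/s_*)/|\log q|$ steps of this kind. Thus
$\Phi(s_*)\le\epsilon^{2^{-n}}$. With $\beta=\log2/|\log q|\ge1$ we have
$2^{-n}\ge\frac12(s_*/T_0)^\beta$, and the theorem follows. \qed

\section{Proof of Theorem \ref{theo:lower}}\label{sec:lower}

Apply Lemma \ref{lem:energy}(b) to the real field
$A=\nabla v_m(\cdot-y)$. The ratios $\mu/\mu^I$ and $\kappa/\kappa^I$ lie
in an interval $[c,C]$. Using the left side of \eqref{eq:energy} if
$a\ge0$ and the right side if $a<0$, and then doing the same with $b$, we
obtain
\begin{equation}\label{eq:two}
 |I_D(y)|\ge c|a|X-C|b|Y,\qquad |I_D(y)|\ge c|b|Y-C|a|X .
\end{equation}
By Lemma \ref{lem:cone}(a), at a point of $\partial D$ nearest to $y$ and
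with $t=h$, the set $D\cap B_{3h}(y)$ contains a ball $B$ of radius $h/L$.

For $m=2$, \eqref{eq:v} gives $Y=0$ and $X\ge6|B|(3h)^{-6}\ge ch^{-3}$. So
\begin{equation}\label{eq:m2}
 |I_D(y)|\ge c|a|h^{-3}\qquad(m=2).
\end{equation}

For $m=1$, \eqref{eq:vbound} gives
$X\le C\int_{|x-y|\ge h}|x-y|^{-4}\,dx\le Ch^{-1}$. By \eqref{eq:v},
\[
 Y\ge\frac{4\mu^2}{(3h)^6}\int_B(x_1-y_1)^2\,dx
 \ge\frac{4\mu^2}{(3h)^6}\cdot\frac{4\pi}{15}\Big(\frac hL\Big)^5\ge ch^{-1},
\]
because the integral is smallest when $y_1$ is the first coordinate of the
centre of $B$. So
\begin{equation}\label{eq:m1}
 |I_D(y)|\ge(c_2|b|-C_2|a|)\,h^{-1}\qquad(m=1).
\end{equation}

Let $a_0=\frac{\eta_0}4\min\{1,c_2/C_2\}$. If $|a|\ge a_0$, we choose $m=2$
and use \eqref{eq:m2}. If $|a|<a_0$, we choose $m=1$. Since
$\lambda^I-\lambda=b-\frac23a$, condition \eqref{eq:jump} implies
$|b|\ge\eta_0-2|a|\ge\eta_0/2$. Then \eqref{eq:m1} gives
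$|I_D(y)|\ge\frac14c_2\eta_0h^{-1}$. \qed

\begin{rem}
The examples in \cite[Section 10]{ADMR} show that the reaction to a point
force, evaluated at the source, can vanish for certain materials with
$\mu^I\neq\mu$. They do not affect the argument above, which uses the point
force only when $|\mu^I-\mu|$ is small compared with $\eta_0$.
\end{rem}

\section{Metric lemmas, proofs}\label{sec:metricproofs}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
In the frame of Definition \ref{def:lip} at $P\in\partial G$, the function
$\psi(x)=\varphi(x')-x_3$ is $L$-Lipschitz in $B_1$, and
$G\cap B_1=\{\psi<0\}$.

(a) Since $\psi(te_3)=-t$, we have $\psi<0$ in
$B_{t/L}(te_3)\subset B_{2t}$.

(b) If $\dist(p,G)\ge4r$, any unit vector will do. Otherwise choose
$P\in\partial G$ with $|P-p|<4r$, and let $e(p)=-e_3$ in the frame at $P$.
The ball $B_{t/L}(x+te(p))$ lies in $B_{8r}=B_1$, and
$\psi(x+te(p))=\psi(x)+t\ge t$. Thus $\psi>0$ in this ball, which therefore
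does not meet $G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:haus}]
Let $\sigma=d_H(\overline{D_1},\overline{D_2})$, $P\in\partial D_1$ and
$\delta=\dist(P,\partial D_2)\le2R$. If $P\notin D_2$, then
$\delta=\dist(P,D_2)\le\sigma$. If $P\in D_2$, then
$B_\delta(P)\subset D_2$. Apply Lemma \ref{lem:cone}(b) with $G=D_1$,
$x=p=P$ and $t=r\delta/(2R)$. The point $P+te(P)$ belongs to $D_2$ and has
distance at least $t/L$ from $D_1$. Hence $t/L\le\sigma$, that is,
$\delta\le C\sigma$. The same argument applies to the points of
$\partial D_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
Let $\ell=r/(4L)$. As $\R^3\setminus\overline D$ is open, connected and
unbounded, it contains points $p_0=x,p_1,\dots,p_N$ with
$|p_{j+1}-p_j|\le\ell$ and $|p_N|\ge R+2$. Choose such a sequence with $N$
minimal. Then $|p_j|<R+2$ for $j<N$, and $|p_i-p_j|>\ell$ for $|i-j|\ge2$.
The balls $B_{\ell/2}(p_j)$, with $j<N$ even, are disjoint and contained in
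$B_{R+3}$. Thus $N$ is bounded in terms of $M_0$, $M_1$.

Using Lemma \ref{lem:cone}(b) for $G=D$, put $u_j=re(p_j)$ and
$P_j=p_j+u_j$. Let $\gamma$ be the polygonal line with vertices
$x,P_0,P_1,\dots,P_N$, parametrized by arc length on an interval $[d,T]$.
Then $T\le2R+r+N(2r+\ell)\le T_0$ for a suitable $T_0$, and
$\dist(\gamma(T),\Omega)\ge2-r\ge1$. It remains to bound
$\delta(s)=\dist(\gamma(s),D)$ from below.

On the first segment, $\gamma(d+t)=x+te(x)$ with $0\le t\le r$. For $s=d+t$
we have both $\delta(s)\ge d-t$ and $\delta(s)\ge t/L$. Hence
\[
 s\le\delta(s)+2t\le(1+2L)\,\delta(s).
\]

Now consider the segment $[P_j,P_{j+1}]$. For $0\le\tau\le1$ let
\[
 z'=p_j+(1-\tau)u_j,\qquad z''=p_j+\tau u_{j+1},\qquad
 z=z'+\tau u_{j+1}=z''+(1-\tau)u_j .
\]
By Lemma \ref{lem:cone}(b), applied to the point $p_j$ with $p=p_j$ and
with $p=p_{j+1}$, neither $z'$ nor $z''$ lies in $D$. Moreover
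$|z'-p_{j+1}|\le2r$ and $|z''-p_j|\le2r$. Applying the same lemma to $z'$
with $p=p_{j+1}$, and to $z''$ with $p=p_j$, we get
\[
 \dist(z,D)\ge\max\{\tau,1-\tau\}\,\frac rL\ge2\ell .
\]
The point $(1-\tau)P_j+\tau P_{j+1}=z+\tau(p_{j+1}-p_j)$ is within distance
$\ell$ of $z$. So $\delta(s)\ge\ell\ge\ell s/T_0$ on these segments, and
the lemma holds with $c_0=\min\{(1+2L)^{-1},\ell/T_0\}$.
\end{proof}

\end{document}
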